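\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem \ref{thm:main}}
\newtheorem*{thmB}{Theorem \ref{thm:singular}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[Reflection positivity in interacting scalar theories]{Reflection positivity in interacting higher derivative and non-local scalar theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

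\begin{document}

\begin{abstract}
We prove that a local interaction cannot restore reflection positivity in a scalar theory whose free propagator $C(\Delta)$ violates it. For interactions that are regular in a precise sense, this holds for arbitrary non-local $C$, at any coupling, in infinite volume, and on every complete Riemannian manifold with a reflection. We extend the classification of reflection positive rational propagators to all such manifolds and to propagators with branch cuts. On flat space we also treat singular interactions. There, a kinetic term $1/C$ is compatible with reflection positivity for some local interaction exactly when it is a complete Bernstein function plus a polynomial.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction, main results, and physics implications}

Unitarity is the main obstacle to using higher derivative or non-local kinetic terms in a fundamental theory. Such terms improve the ultraviolet behaviour but typically introduce ghosts, and it is often hoped that the interaction will remove them. In Euclidean signature this becomes a question about reflection positivity, the axiom from which Osterwalder and Schrader construct the physical Hilbert space \cite{OS}.

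Arici, Becker, Ripken, Saueressig and van Suijlekom \cite{ABRSS} settled the case of free fields on $\R^d$ with a rational propagator. They showed that, for a real rational function $C$ without poles on $[0,\infty)$, the operator $C(\Delta)$ is reflection positive if and only if the poles of $C$ are simple and negative, with non-negative residues. Among the problems they left open are non-local propagators, interacting fields and curved spacetimes. This paper treats these three together.

Throughout, $M$ is a complete connected Riemannian manifold with an isometric involution $\theta$. The fixed points of $\theta$ form a hypersurface $\Sigma$, whose complement is the disjoint union of two open sets $M_+$ and $M_-=\theta M_+$. The basic example is time reflection on $\R^d$. We write $\Delta\ge0$ for the Laplacian, $\Theta f=f\circ\theta$, and $\D_\pm$ for the real functions in $C_c^\infty(M_\pm)$. A propagator is given by a real Borel function $C$ that is integrable against the spectral measure of $\Delta$ in every test function.

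\begin{definition}[Reflection positivity]
The operator $C(\Delta)$ is reflection positive if
\[
I[f]\coloneqq\ip{\Theta f}{C(\Delta)f}\ge0\qquad\text{for all }f\in\D_+ .
\]
\end{definition}

A \emph{Stieltjes function} is a positive superposition of Klein--Gordon propagators and a constant,
\[
C(x)=c+\int_{[0,\infty)}\frac{\md\rho(s)}{x+s},\qquad c\ge0,\quad\rho\ge0,\quad\int\frac{\md\rho(s)}{1+s}<\infty .
\]
We call $C$ \emph{dispersive} if it has a partial fraction expansion in which signed branch cuts are allowed, see \eqref{eq:disp}. This includes all functions considered in \cite{ABRSS}. An \emph{interacting field} is a random field that obeys the Schwinger--Dyson equations of $C(\Delta)$ and a regular local interaction (Definition \ref{def:field}). It need not have a density with respect to the free field, nor any symmetry besides $\theta$. Our main result is the following.

\begin{thmA}
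Let $C\ge0$. If an interacting field with free propagator $C(\Delta)$ is reflection positive, then so is $C(\Delta)$. Moreover:
\begin{enumerate}
\item[(a)] For any $M$ and dispersive $C$ (of any sign), $C(\Delta)$ is reflection positive if and only if $C$ is a polynomial plus a Stieltjes function.
\item[(b)] For any $M$ and $0\le C(x)\le c(1+x)^{-\alpha}$ with $\alpha>3/2$, it is reflection positive if and only if it annihilates all odd functions.
\item[(c)] For $M=\R^d$, $d\ge2$, and $C\ge0$ bounded on $[\kappa,\infty)$ for each $\kappa>0$, it is reflection positive if and only if $C$ is almost everywhere equal to a Stieltjes function.
\end{enumerate}
\end{thmA}

In finite volume the first statement is elementary, because one can cancel the interaction by multiplying observables with the inverse Boltzmann factor of one half space. In infinite volume this factor does not exist. Approximation does not help either, since measures that violate reflection positivity can converge to one that satisfies it.

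Our proof compares an even and an odd shift of the field. The derivative of the action along the even shift has the form $X+\Theta X$, with $X$ localized in $M_+$, and reflection positivity says that $\|X-\Theta X\|\le\|X+\Theta X\|$. The Schwinger--Dyson equations evaluate the right side, and the Cram\'er--Rao inequality for the odd shift bounds the left side from below. The interaction enters the result only through the difference of the two shifts on $M_+$, which can be made zero or negligible. The argument also shows that the interaction cannot lower the number of negative norm states (Proposition \ref{prop:reduction}).

Regularity excludes interactions that need a divergent mass counterterm beyond Wick ordering. On flat space we remove this restriction by working only with two-point functions (Definition \ref{def:solution}). Here $G$ denotes the dressed propagator, and a \emph{complete Bernstein function} is either zero or the reciprocal of a non-zero Stieltjes function.

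\begin{thmB}
Let $d\ge2$ and let $C\colon(0,\infty)\to[0,\infty)$ be any Borel function. The two-point Schwinger--Dyson equations of $C$ have a reflection positive solution if and only if $1/C$ is almost everywhere a complete Bernstein function plus a polynomial. If such a solution has $G(x)=o(xC(x))$ as $x\to\infty$, then $C$ is almost everywhere equal to a Stieltjes function.
\end{thmB}

The polynomial cannot be avoided, since a local quadratic term can be moved between the kinetic term and the interaction. For the same reason $o$ cannot be replaced by $O$.

Theorem \ref{thm:singular} rules out, for every local interaction, all kinetic terms that are entire but not polynomial, such as $e^x(x+m^2)$. A polynomial kinetic term of degree at least two, as in Lee--Wick models, survives only if the interaction enhances the propagator by two powers of momentum. The theorem also rules out the Gribov propagator $x/(x^2+\gamma^4)$ and the propagator
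\[
C(x)=\frac2{x+1}-\frac1{x+2}=\Big(x+\frac2{x+3}\Big)^{-1}.
\]
Both decay like $1/x$, so the ultraviolet bound that follows from the K\"all\'en--Lehmann representation says nothing about them. Indeed, the violation need not be visible in $G$ at all. In the last example, a coupling $\sqrt2\,\phi\psi$ to a free field $\psi$ of squared mass $3$ gives $G=1/x$. The proofs therefore use correlation functions of the interaction term as well.

Part (c) of Theorem \ref{thm:main} is known in substance. It is the K\"all\'en--Lehmann representation \cite[Section 6.2]{GJ}, and a recent formulation for Gaussian measures is \cite[Theorem 5.12]{BDV}. Free propagators with exponential form factors are treated in \cite{ARS,HS}, and \cite{HS} extends \cite{ABRSS} to free fermions. Perturbative tests for non-local theories appear in \cite{CM}. On curved space, positivity of the Klein--Gordon propagator is proved in \cite{Dim,JR}, and the fourth order case is discussed in \cite{GPS}. Bailleul et al.\ \cite{BDFLL} prove violation for spectral cutoffs on cylinders and on compact manifolds, and for a cutoff $\Phi^4$ measure at small coupling. Part (b) contains their statements on free fields. To our knowledge, the reduction to the free theory in infinite volume, parts (a) and (b) on general manifolds, and Theorem \ref{thm:singular} are new.

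Several ideas are borrowed. The test functions $q(\Delta)f$ and the treatment of complex poles come from \cite{ABRSS}. Reading reflection positivity as a comparison of even and odd functions goes back to \cite{GJ79}, and unique continuation is used for cutoffs in \cite{BDFLL}. Spectral representations of inverse propagators are classical \cite{LSZ}. The positivity of $-1/C$ obtained in Lemma \ref{lem:sandwich} is the continuum analogue of the sufficient condition for lattice couplings in \cite{FILS}.

Some questions remain open. We do not treat spin or non-local vertices, and we say nothing about subalgebras of composite fields that omit $\phi$, as proposed in \cite{AKPS}. Nor do we classify all Borel functions on a general manifold. The answer there must differ from (c): on a compact manifold the projection onto the constants is reflection positive, whereas a non-zero Stieltjes function has no zeros.

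\section{Setting and sufficient conditions for reflection positivity}

We use two facts from \cite[Chapters 6 and 7]{SSV}. A function $C\ge0$ on $(0,\infty)$ is Stieltjes if and only if it extends holomorphically to $\Cc\setminus(-\infty,0]$ with $\operatorname{Im}C\le0$ on the upper half plane. The complete Bernstein functions are exactly the functions
\begin{equation}\label{eq:CB}
\alpha+\beta x+\int_{(0,\infty)}\frac{x}{x+s}\,\md\sigma(s),\qquad\alpha,\beta\ge0,\quad\sigma\ge0,\quad\int\frac{\md\sigma(s)}{1+s}<\infty .
\end{equation}
At $x=0$ we give a Stieltjes function the value $C(0+)$.

We call $C$ \emph{dispersive} if
\begin{equation}\label{eq:disp}
C(x)=R(x)+\sum_{k=1}^n\int_{[s_0,\infty)}\frac{\md\rho_k(s)}{(x+s)^k},
\end{equation}
where $s_0>0$, $R$ is a real rational function without real poles, and the $\rho_k$ are real signed measures with $\int s^{-k}\md|\rho_k|<\infty$. Poles on the negative axis correspond to point masses. The powers $(x+m^2)^{-\alpha}$ with $m,\alpha>0$ are also dispersive: take $k>\alpha$ and $\md\rho_k\propto(s-m^2)_+^{k-\alpha-1}\md s$.

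To describe interacting fields, let $C\ge0$. Put $\D=\D_+\oplus\D_-$ and $(f,g)=\ip{f}{C(\Delta)g}$. Let $\K$ be the Hilbert space obtained from $\D$ by dividing out null vectors and completing. Let $\K_+$ be the closure of $\D_+$ and $P$ the orthogonal projection onto it. Since $\Theta$ is a unitary involution of $\K$, the operator $T=P\Theta|_{\K_+}$ is self-adjoint, and
\[
-1\le T\le1,\qquad I[f]=(f,Tf)\quad(f\in\D_+).
\]
An element $f\in\K$ represents the shift $C(\Delta)f$ of the field. This shift vanishes on $M_+$ exactly when $Pf=0$.

A local interaction formally splits as $V_++\Theta V_+$, where $V_+$ depends only on the field in $M_+$. In the next definition, $U(f)$ stands for the derivative of $V_+$ along $C(\Delta)f$, and $B$ for the expectation of its second derivative. The functional $V_+$ itself need not exist.

\begin{definition}[Interacting field]\label{def:field}
Consider a probability space with a sub-$\sigma$-algebra $\F_+$ and a measure preserving involution, whose action on random variables is also written $\Theta$. An \emph{interacting field with free propagator $C(\Delta)$} is a pair of linear maps $\phi,U$ from $\D$ to real square integrable random variables with the following properties.
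\begin{enumerate}
\item[(i)] $\Theta\phi(f)=\phi(\Theta f)$. The variable $\phi(f)$ is $\F_+$-measurable for $f\in\D_+$, and $U(f)$ is $\F_+$-measurable for all $f\in\D$.
\item[(ii)] Put $S(f)=\phi(f)+U(f)+\Theta U(\Theta f)$. There is a bounded self-adjoint operator $B$ on $\K_+$ such that, for all $f,g\in\D$,
\begin{equation}\label{eq:SD}
\E[S(f)\phi(g)]=(f,g),\qquad\E[S(f)U(g)]=(Pf,BPg).
\end{equation}
\end{enumerate}
The field is \emph{reflection positive} if $\E[X\,\Theta X]\ge0$ for all real $\F_+$-measurable $X\in L^2$.
\end{definition}

Regularity thus means that $U(f)$ is square integrable and that $B$ is bounded. No condition is placed on the sign or size of $B$.

\begin{example}\label{ex:gibbs}
Let $C$ be bounded, and suppose that the Gaussian measure $\mu_C$ is carried by continuous functions. Let $V$ be a polynomial that is bounded below, and let $0\le\chi\le1$ be a $\theta$-invariant cutoff of compact support. For $\md\mu_\chi\propto e^{-\int\chi V(\phi)}\md\mu_C$, Gaussian integration by parts gives \eqref{eq:SD} with
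\begin{align*}
U(f)&=\int_{M_+}\chi\,V'(\phi)\,C(\Delta)f,\\
(Pf,BPg)&=\int_{M_+}\chi\,\E[V''(\phi)]\,\big(C(\Delta)f\big)\big(C(\Delta)g\big).
\end{align*}
The operator $B$ exists because $f\mapsto C(\Delta)f|_{M_+}$ is bounded from $\K$ to $L^2(M_+)$ and vanishes on $\K_+^\perp$.

Now suppose that $C(\Delta)\D\subset L^1$ and that $\mu_{\chi_j}$ converges weakly on the continuous functions as $\chi_j\uparrow1$. Suppose also that each moment of $\phi(x)$ is bounded uniformly in $x$ and $j$. By dominated convergence the limit satisfies Definition \ref{def:field}, with $\chi=1$. Such limits exist on $\R^d$ for $V=\lambda\phi^4$, every $\lambda>0$, and every bounded rational $C>0$ that is $O(x^{-n})$ with $2n>d$. In that case \cite[Theorem 5.1]{BL} bounds the moments of the field and of its increments by their Gaussian values, which gives tightness.

The definition also accommodates Wick ordered and derivative interactions, whenever $U(f)$ is square integrable and the mean second derivative has bounded coefficients. For instance, if $C(x)\le c(1+x)^{-n}$ on $\R^d$, then $f\mapsto C(\Delta)f|_{M_+}$ is bounded into $H^n(M_+)$. Derivatives up to order $n$ are then allowed.
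\end{example}

The sufficient conditions are standard.

\begin{prop}\label{prop:suff}
If $C$ is a polynomial plus a Stieltjes function, then $C(\Delta)$ is reflection positive on every $M$. If $C\ge0$ and $C(\Delta)$ is reflection positive, then so are the measures $\mu_\chi$ of Example \ref{ex:gibbs} and their weak limits.
\end{prop}

\begin{proof}
Polynomials in $\Delta$ preserve supports, so they do not contribute to $I[f]$. For $s>0$ the operator $(\Delta+s)^{-1}$ is reflection positive on $M$ by \cite[Theorem 1]{JR}. The first claim follows by integrating in $s$, an atom at $s=0$ being handled by dominated convergence.

A Gaussian measure with reflection positive covariance is reflection positive \cite[Theorem 6.2.2]{GJ}. This property survives multiplication by $e^{-V_+}\Theta e^{-V_+}$. It passes to weak limits because it can be tested on bounded continuous cylinder functions.
\end{proof}

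For the states of Example \ref{ex:gibbs}, the first statement of Theorem \ref{thm:main} is therefore an equivalence.

\section{Necessary conditions for reflection positivity}

\subsection{Reduction to the free theory}

We fix an interacting field and begin with the inequality described in the introduction.

\begin{lemma}\label{lem:CR}
For $w,y\in\D_+$ let $X=\phi(w)+U(w+\Theta w)$ and $z=(1+T)w-(1-T)y$. Then $X$ is $\F_+$-measurable and $2\,\E[X\,\Theta X]\le Q(w,y)$, where
\[
Q(w,y)=(w,(1+T)w)-2(y,(1-T)w)+(y,(1-T)y)+(z,Bz).
\]
\end{lemma}

\begin{proof}
Write $b(f,g)=(Pf,BPg)$. Since $\Theta S(f)=S(\Theta f)$, the equations \eqref{eq:SD} give
\[
\E[S(f)S(g)]=(f,g)+b(f,g)+b(\Theta f,\Theta g).
\]
Put $g=w+\Theta w$ and $h=y-\Theta y$. As $g$ is even, $X+\Theta X=S(g)$, and so
\[
\|X+\Theta X\|^2=(g,g)+2b(g,g).
\]
As $h$ is odd, $\Theta S(h)=-S(h)$, and so
\[
\E[(X-\Theta X)S(h)]=2\,\E[XS(h)]=2(h,w)+2b(h,g).
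\]
Expanding $\|X-\Theta X-S(h)\|^2\ge0$ yields
\[
\|X-\Theta X\|^2\ge4(h,w)+4b(h,g)-(h,h)-2b(h,h).
\]
Now $4\,\E[X\,\Theta X]=\|X+\Theta X\|^2-\|X-\Theta X\|^2$, and therefore
\[
4\,\E[X\,\Theta X]\le(g,g)-4(h,w)+(h,h)+2b(g-h,g-h).
\]
It remains to insert $(g,g)=2(w,(1+T)w)$, $(h,h)=2(y,(1-T)y)$, $(h,w)=(y,(1-T)w)$ and $P(g-h)=z$.
\end{proof}

\begin{prop}\label{prop:reduction}
Suppose that $I$ is negative definite on an $r$-dimensional subspace of $\D_+$. Then $\E[X\,\Theta X]$ is negative definite on an $r$-dimensional space of $\F_+$-measurable variables. In particular, if the interacting field is reflection positive, so is $C(\Delta)$.
\end{prop}

\begin{proof}
By assumption, the spectral subspace $\K_<$ of $T$ for $[-1,0)$ has dimension at least $r$. The form $Q$ extends continuously to $\K_+\oplus\K_+$. Write $\xi\in\K_<$ as $\xi_1+\xi_2$, where $\xi_1$ belongs to the spectral subspace for $(-1,0)$ and $T\xi_2=-\xi_2$. Set
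\[
w=(1-T)\xi_1+\xi_2,\qquad y=(1+T)\xi_1+\varepsilon\xi_2 .
\]
Then $z=-2\varepsilon\xi_2$. The first three terms of $Q$ do not mix the two spectral subspaces, and we find
\[
Q(w,y)=2\big(\xi_1,T(1-T^2)\xi_1\big)+(2\varepsilon^2-4\varepsilon)\|\xi_2\|^2+4\varepsilon^2(\xi_2,B\xi_2).
\]
For $0<\varepsilon<2/(1+2\|B\|)$ this is negative whenever $\xi\ne0$. Hence $Q$ is negative definite on an $r$-dimensional subspace of $\K_+\oplus\K_+$. After a small perturbation of a basis, the subspace lies in $\D_+\oplus\D_+$. The map $(w,y)\mapsto X$ is linear, so Lemma \ref{lem:CR} gives the claim.
\end{proof}

\subsection{Properties of the Klein--Gordon quadratic form}

We turn to the free theory. For $f\in\D_+$ and $z\in\Cc\setminus[0,\infty)$, let
\[
I_z[f]=\ip{\Theta f}{(\Delta-z)^{-1}f}.
\]
On $\R^d$, part (i) and the first half of (ii) below are obtained in \cite{ABRSS} by Fourier transformation. We give proofs that apply to any $M$.

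\begin{lemma}\label{lem:KG}
\begin{enumerate}
\item[(i)] For every real polynomial $q$ we have $I_z[q(\Delta)f]=q(z)^2I_z[f]$.
\item[(ii)] For every $z$ there is an $f\in\D_+$ with $I_z[f]\ne0$. If $f\ge0$ is non-zero, then $I_z[f]>0$ for all $z<0$.
\item[(iii)] For every $f\in\D_+$ there is a $\delta>0$ such that each $z$-derivative of $I_z[f]$, including the zeroth, is $O(e^{-\delta\sqrt{|z|}})$ as $z\to-\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function $(q(x)^2-q(z)^2)/(x-z)$ is a polynomial in $x$, so it does not contribute.

(ii) Suppose that $I_z$ vanishes on $\D_+$. By polarization and reflection, $(\Delta-z)^{-1}$ preserves both $L^2(M_+)$ and $L^2(M_-)$. Multiplication by the indicator function of $M_+$ then preserves the domain of $\Delta$. This is impossible, as the domain contains $C_c^\infty(M)$ and lies in $H^2_{\rm loc}$. The second claim follows from the strict positivity of the heat kernel on a connected manifold.

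(iii) Let $2\delta>0$ be the distance between the supports of $f$ and $\Theta f$. By finite propagation speed \cite{CGT}, $\ip{\Theta f}{\cos(t\sqrt\Delta)f}=0$ for $0\le t<2\delta$. Hence, for $m>0$,
\[
I_{-m^2}[f]=\frac1m\int_{2\delta}^\infty e^{-mt}\,\ip{\Theta f}{\cos(t\sqrt\Delta)f}\,\md t .
\]
The inner product is bounded by $\|f\|^2$, and the claim follows by differentiating under the integral.
\end{proof}

\subsection{Reduction to separate singularities and to one dimension}

Let $C$ be as in \eqref{eq:disp}. Let $Z$ be the set of poles of $R$, and let $a_{\lambda k}$ be the coefficient of $(x-\lambda)^{-k}$ in its partial fraction decomposition. We may assume that no pole has order greater than $n$. Define
\[
\Lambda(u)=\sum_{\lambda\in Z}\sum_{k=1}^n a_{\lambda k}\frac{u^{(k-1)}(\lambda)}{(k-1)!},\qquad
\tau(u)=\sum_{k=1}^n\int\frac{u^{(k-1)}(-s)}{(k-1)!}\,\md\rho_k(s).
\]
Thus $\tau$ is a distribution supported in $(-\infty,-s_0]$. Fix $f\in\D_+$ and put $h(z)=I_z[f]$. We have $(x-z)^{-k}=\partial_z^{k-1}(x-z)^{-1}/(k-1)!$, so Fubini's theorem and Lemma \ref{lem:KG}(i) give
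\begin{equation}\label{eq:Iq}
I[q(\Delta)f]=\Lambda(q^2h)+\tau(q^2h)
\end{equation}
for every real polynomial $q$. No polynomial can annihilate a branch cut, but the two terms can still be varied independently.

\begin{lemma}\label{lem:separate}
Let $r$ be a real polynomial and let $\psi\in C_c^\infty(-\infty,0)$ be real. There are real polynomials $q_j$ with
\[
I[q_j(\Delta)f]\longrightarrow\Lambda(r^2h)+\tau(\psi^2h).
\]
\end{lemma}

\begin{proof}
For $\varepsilon>0$ put $\|u\|_\varepsilon=\max_{k<n}\sup_{z\le-s_0}e^{-\varepsilon\sqrt{|z|}}|u^{(k)}(z)|$. We first show that a smooth function $u$ with polynomially bounded derivatives is a limit of polynomials in each of these norms.

Let $\eta$ be a signed measure on $(-\infty,-s_0]$ that annihilates all polynomials and satisfies $\int e^{\varepsilon\sqrt{|z|}/2}\md|\eta|<\infty$. Then $t\mapsto\int\cos(t\sqrt{|z|})\,\md\eta(z)$ is holomorphic in a strip around $\R$, and all its Taylor coefficients at $0$ vanish. It is therefore zero, and so $\eta=0$. By the Hahn--Banach theorem, $u^{(n-1)}$ is a limit of polynomials in the supremum norm with weight $e^{-\varepsilon\sqrt{|z|}/2}$. Integrating $n-1$ times from $-s_0$ costs only a polynomial factor, which proves the assertion.

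The real polynomial $p(z)=\prod_{\lambda\in Z}(z-\lambda)^n$ has no real zeros. Take $\delta$ from Lemma \ref{lem:KG}(iii), choose real polynomials $u_j\to(\psi-r)/p$ in $\|\cdot\|_{\delta/8}$, and put $q_j=r+pu_j$. Then $\Lambda(q_j^2h)=\Lambda(r^2h)$ and $\|q_j-\psi\|_{\delta/4}\to0$. The derivatives of $(q_j^2-\psi^2)h$ of order less than $n$ are thus bounded by $o(1)\,e^{-\delta\sqrt{|z|}/2}$. Hence $\tau(q_j^2h)\to\tau(\psi^2h)$, and \eqref{eq:Iq} finishes the proof.
\end{proof}

On $\R^d$ we can instead separate the spatial momenta. For a function $F$ on $(0,\infty)$ and $\kappa>0$, let $F_\kappa$ be the Fourier multiplier $F(\omega^2+\kappa)$ on $\R$. Its \emph{kernel} is the even distribution with which it convolves. We call $F$ \emph{tempered} if it is Borel and polynomially bounded on each $[\kappa,\infty)$. We call a triple $(G,N,\Pi)$ of real tempered functions \emph{reflection positive} if
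\begin{equation}\label{eq:RP2}
\ip{\Theta f}{G(\Delta)f}+2\ip{\Theta f}{N(\Delta)g}+\ip{\Theta g}{\Pi(\Delta)g}\ge0
\end{equation}
for all $f=a(t)b(\vec x)$ and $g=a'(t)b(\vec x)$. Here $a,a'\in C_c^\infty(0,\infty)$ are real, and $\hat b\in C_c^\infty(\R^{d-1}\setminus\{0\})$ is real and radial.

\begin{lemma}\label{lem:fibre}
Let $d\ge2$ and let $(G,N,\Pi)$ be reflection positive. For almost every $\kappa>0$, inequality \eqref{eq:RP2} holds on $\R$ for $G_\kappa,N_\kappa,\Pi_\kappa$ and all real $f,g\in C_c^\infty(0,\infty)$.
\end{lemma}

\begin{proof}
Call the one-dimensional form $Q_\kappa$. The left side of \eqref{eq:RP2} equals $\int\hat b(\vec p)^2\,Q_{|\vec p|^2}(a,a')\,\md\vec p$. Varying $b$ shows that $Q_\kappa(a,a')\ge0$ for almost every $\kappa$. Apply this to a countable set of pairs $(a,a')$ that is dense in the Schwartz topology, in which each $Q_\kappa$ is continuous.
\end{proof}

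In one dimension we use Widder's theorem \cite{Wid} in its form for distributions \cite[Theorem 5.1]{Yaf}. If a real distribution $k$ on $(0,\infty)$ satisfies $\ip{k}{a*a}\ge0$ for all real $a\in C_c^\infty(0,\infty)$, then
\begin{equation}\label{eq:widder}
k(t)=\int_\R e^{-mt}\,\md\nu(m)\qquad(t>0)
\end{equation}
for a unique positive measure $\nu$. This applies to the kernel of any reflection positive $F_\kappa$.

\subsection{Violation of reflection positivity}

We now prove the three necessary conditions in turn.

\begin{prop}\label{prop:disp}
If $C$ is dispersive and $C(\Delta)$ is reflection positive, then $C$ is a polynomial plus a Stieltjes function.
\end{prop}

\begin{proof}
By Lemma \ref{lem:separate}, $\Lambda(r^2h)\ge0$ and $\tau(\psi^2h)\ge0$ for all $f$, $r$ and $\psi$.

Suppose that $R$ has a pole $\lambda$ of order $k$, and choose $f$ with $h(\lambda)\ne0$. By Hermite interpolation, a real polynomial $r$ can have an arbitrary expansion modulo $(z-\lambda)^n$ at $\lambda$ while vanishing to order $n$ on $Z\setminus\{\lambda,\bar\lambda\}$. If $k=1$, take $r(\lambda)=\zeta$, so that
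\[
\Lambda(r^2h)=2\operatorname{Re}\big(\zeta^2a_{\lambda1}h(\lambda)\big).
\]
If $k>1$, take the expansion $1+\zeta(z-\lambda)^{k-1}$, so that
\[
\Lambda(r^2h)=\text{const}+4\operatorname{Re}\big(\zeta\,a_{\lambda k}h(\lambda)\big).
\]
In both cases some $\zeta\in\Cc$ makes the result negative. Hence $R$ is a polynomial.

Next take $f\ge0$ non-zero, so that $h>0$ on $(-\infty,0)$. Replacing $\psi$ by $\psi h^{-1/2}$ gives $\tau(\psi^2)\ge0$. Let $u\ge0$ be a test function, and let $v$ be a test function equal to $1$ on its support. Then $u+\varepsilon v^2=(v\sqrt{u+\varepsilon})^2$, and so $\tau(u)\ge0$. Thus $\tau$ is a positive measure.

Finally, let $\chi\ge0$ be an even test function, equal to $1$ near $0$ and decreasing in $|z|$. For $x\ge0$, apply $\tau$ to $z\mapsto\chi(z/L)/(x-z)$ and let $L\to\infty$. The derivative of order $k-1$ of this function is $O(|z|^{-k})$ uniformly in $L\ge1$, so dominated convergence gives the limit $C(x)-R(x)$. Monotone convergence gives the limit $\int(x-z)^{-1}\md\tau(z)$. Hence $C-R$ is a Stieltjes function.
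\end{proof}

\begin{prop}\label{prop:fast}
Let $0\le C(x)\le c(1+x)^{-\alpha}$ with $\alpha>3/2$. Then $C(\Delta)$ is reflection positive if and only if it annihilates all odd functions.
\end{prop}

\begin{proof}
If it does, then $I[f]=\ip{f}{C(\Delta)f}\ge0$.

For the converse we may assume $\alpha\le2$. By elliptic regularity and interpolation, $A=C(\Delta)^{1/2}$ maps $L^2(M)$ continuously into $H^\alpha_{\rm loc}$. Let $b\in C_c^\infty(\Sigma)$, and use normal coordinates $(t,y)$ near its support, with $t>0$ on $M_+$. Let $\chi_\varepsilon\ge0$ be smooth, of unit mass and supported in $(\varepsilon,2\varepsilon)$. Define $f_\varepsilon\in\D_+$ by
\[
\ip{f_\varepsilon}{u}=\iint\chi_\varepsilon(t)\,b(y)\,\partial_tu(t,y)\,\md t\,\md y .
\]
For $u=Ag$, the function $t\mapsto\int b\,\partial_tu\,\md y$ lies in $H^{\alpha-1}$ near $0$. As $\alpha-1>1/2$, it is H\"older continuous, with norm $O(\|g\|)$. Hence $Af_\varepsilon$ converges in $L^2$ to the function $v$ defined by
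\[
\ip{v}{g}=\int_\Sigma b\,\partial_t(Ag)|_{t=0}\,\md y .
\]
The right side vanishes for even $g$, so $v$ is odd and $I[f_\varepsilon]\to-\|v\|^2$. Reflection positivity forces $v=0$ for every $b$. Thus $Ag$ has vanishing normal derivative on $\Sigma$ for every $g\in L^2(M)$.

Let $g$ be odd. The function $u(s,\cdot)=Ae^{-s\sqrt\Delta}g$ is harmonic on $(0,\infty)\times M$. It vanishes on $(0,\infty)\times\Sigma$, together with its normal derivative. Its product with the indicator function of $M_+$ is therefore harmonic too, and this product vanishes on an open set. By unique continuation \cite{Aro} it is zero. Since $u$ is odd, $u=0$, and letting $s\to0$ gives $Ag=0$.
\end{proof}

The last case is the known one. We include the proof because it is needed again in Section \ref{sec:singular}.

\begin{prop}\label{prop:flat}
Let $C\ge0$ be bounded on each $[\kappa,\infty)$, and let $C_\kappa$ be reflection positive for almost every $\kappa>0$. Then $C$ is almost everywhere equal to a Stieltjes function.
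\end{prop}

\begin{proof}
Fix such a $\kappa$. The kernel $k$ of $C_\kappa$ has the form \eqref{eq:widder}. With $\chi$ as in Proposition \ref{prop:disp}, test $k$ against $\chi(t/L)-\chi(Lt)$ for $L>1$. These functions vanish near $0$ and increase to $1$ on $\R\setminus\{0\}$. Their Fourier transforms are bounded in $L^1$, and $C_\kappa$ is bounded, so $k$ is integrable on $(0,\infty)$. Thus $\nu$ is carried by $(0,\infty)$ and $\int m^{-1}\md\nu<\infty$.

The function
\[
C(\omega^2+\kappa)-\int\frac{2m}{\omega^2+m^2}\,\md\nu(m)
\]
is bounded and its kernel is supported at $0$, so it is constant almost everywhere. Hence on $(\kappa,\infty)$ the function $C$ agrees almost everywhere with a holomorphic function on $\Cc\setminus(-\infty,\kappa]$ whose imaginary part is non-positive on the upper half plane. By the identity theorem these functions extend one another as $\kappa\to0$. The resulting function is non-negative on $(0,\infty)$, hence Stieltjes.
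\end{proof}

If $C(\Delta)$ is a reflection positive propagator on $\R^d$ as in (c), then $I$ is continuous on the Schwartz space. So Lemma \ref{lem:fibre} applies to $(C,0,0)$ and supplies the hypothesis of Proposition \ref{prop:flat}. Propositions \ref{prop:suff}, \ref{prop:reduction}, \ref{prop:disp}, \ref{prop:fast} and \ref{prop:flat} now give the main result.

\begin{theorem}\label{thm:main}
Let $C\ge0$. If an interacting field with free propagator $C(\Delta)$ is reflection positive, then so is $C(\Delta)$. Moreover:
\begin{enumerate}
\item[(a)] For any $M$ and dispersive $C$ (of any sign), $C(\Delta)$ is reflection positive if and only if $C$ is a polynomial plus a Stieltjes function.
\item[(b)] For any $M$ and $0\le C(x)\le c(1+x)^{-\alpha}$ with $\alpha>3/2$, it is reflection positive if and only if it annihilates all odd functions.
\item[(c)] For $M=\R^d$, $d\ge2$, and $C\ge0$ bounded on $[\kappa,\infty)$ for each $\kappa>0$, it is reflection positive if and only if $C$ is almost everywhere equal to a Stieltjes function.
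\end{enumerate}
\end{theorem}

\section{Necessary conditions for singular interactions}\label{sec:singular}

Let $M=\R^d$ with $d\ge2$. Consider a Euclidean invariant theory with equation of motion $C(\Delta)^{-1}\phi+W=0$. Here $W$ is a local scalar field, for instance a renormalized $V'(\phi)$, which may involve further fields. Let $G$, $N$ and $\Pi$ be the Fourier transforms of $\langle\phi\phi\rangle$, $\langle\phi W\rangle$ and $\langle WW\rangle$, as functions of $x=p^2>0$. Inserting the equation of motion next to $\phi$ and next to $W$ gives
\begin{equation}\label{eq:SD2}
G=C\,(1-N),\qquad N=C\,(A-\Pi).
\end{equation}
The contact term $A$ is the expectation of $\delta W/\delta\phi$. Locality of $W$ means that $A$ is a polynomial. We take these relations as our only assumption on the dynamics.

\begin{definition}\label{def:solution}
A \emph{solution of the two-point Schwinger--Dyson equations} of $C$ is a triple $(G,N,\Pi)$ of real tempered functions that satisfies \eqref{eq:SD2} almost everywhere for some real polynomial $A$. We require that $G\ge0$, that $G$ is bounded on each $[\kappa,\infty)$, and that $G$ is not almost everywhere zero.
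\end{definition}

Inequality \eqref{eq:RP2} is then reflection positivity for the observables $\phi(f)+W(g)$. Adding a polynomial to $\Pi$ changes $A$ but leaves \eqref{eq:RP2} unaffected. Thus $\langle WW\rangle$ matters only at distinct points, and $W$ need not exist as a random distribution.

Suppose that the solution is reflection positive. By Lemma \ref{lem:fibre} with $g=0$ and Proposition \ref{prop:flat}, we may assume that $G$ is a non-zero Stieltjes function. Then $1/G$ has the form \eqref{eq:CB}, and in particular it is $O(x)$ at infinity. By \eqref{eq:SD2}, $C>0$ almost everywhere, and $1/C$ agrees almost everywhere with the tempered function $K=(1-N)/G$. The equations become
\begin{equation}\label{eq:SD3}
KG+N=1,\qquad KN+\Pi=A .
\end{equation}

\begin{lemma}\label{lem:sandwich}
For almost every $\kappa>0$, both $-K_\kappa$ and $(K-1/G)_\kappa$ are reflection positive.
\end{lemma}

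\begin{proof}
Take $\kappa$ as in Lemma \ref{lem:fibre} and drop it from the notation. Fix a real $g\in C_c^\infty(0,\infty)$. By \eqref{eq:SD3} and the locality of $A$, the one-dimensional form is
\[
Q(f)=\ip{\Theta f}{Gf}+2\ip{\Theta f}{Ng}-\ip{\Theta g}{KNg}.
\]
Since $G$ is bounded, $Q$ is continuous on $L^2(\R)$. It is therefore non-negative on $L^2(0,\infty)$.

For an arbitrary real $f\in L^2(\R)$, let $w$ be the odd function that agrees with $f$ on $(-\infty,0)$. Then $f-w\in L^2(0,\infty)$, so
\[
0\le Q(f-w)=Q(f)+2\ip{w}{Gf+Ng}-\ip{w}{Gw}.
\]
As $G\ge0$, we conclude that
\begin{equation}\label{eq:odd}
Q(f)+2\ip{w}{Gf+Ng}\ge0 .
\end{equation}

First take $f=Kg$. Then $Gf+Ng=g$ and $Q(f)=\ip{\Theta g}{Kg}$. On $(0,\infty)$ we have $w=-\Theta f$, so $\ip{w}{g}=-\ip{\Theta g}{Kg}$. Thus \eqref{eq:odd} reads $-\ip{\Theta g}{Kg}\ge0$.

Next take $f=-(N/G)g$. Then $Gf+Ng=0$, and \eqref{eq:odd} reads
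\[
0\le Q(f)=-\ip{\Theta g}{(N^2/G+KN)g}=-\ip{\Theta g}{(N/G)g}.
\]
Since $-N/G=K-1/G$, the lemma follows.
\end{proof}

\begin{prop}\label{prop:CB}
Almost everywhere, $K=F+q$ with a complete Bernstein function $F$ and a real polynomial $q$.
\end{prop}

\begin{proof}
Write $1/G$ as in \eqref{eq:CB}, fix $\kappa$ as in Lemma \ref{lem:sandwich}, and put $m_s=\sqrt{s+\kappa}$. Since $x/(x+s)=1-s/(x+s)$, the kernel of $-(1/G)_\kappa$ at $t>0$ is
\[
\int\frac{s\,e^{-m_st}}{2m_s}\,\md\sigma(s).
\]
This is the sum of the kernels of $-K_\kappa$ and $(K-1/G)_\kappa$, each of which has the form \eqref{eq:widder}. By uniqueness of the measure in \eqref{eq:widder} and the Radon--Nikodym theorem, the kernel of $-K_\kappa$ at $t>0$ is given by the same integral with $\sigma$ replaced by a measure $\sigma'$ satisfying $0\le\sigma'\le\sigma$.

Put $F(x)=\int x(x+s)^{-1}\md\sigma'(s)$. The kernel of $(K-F)_\kappa$ is even and supported at $0$. Hence $K=F+q$ almost everywhere on $(\kappa,\infty)$, for some polynomial $q$. The function $F+q$ is real analytic on $(0,\infty)$, so it does not depend on $\kappa$. Letting $\kappa\to0$ gives the claim.
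\end{proof}

\begin{prop}\label{prop:UV}
If in addition $G(x)=o(xC(x))$ as $x\to\infty$, then $q$ can be taken to be zero.
\end{prop}

\begin{proof}
Since $1/G=O(x)$, the assumption gives $K=o(x^2)$. As $F=O(x)$, the degree of $q$ is at most one. So $K$ has the form \eqref{eq:CB} with real $\alpha$ and $\beta$. The integral in \eqref{eq:CB} tends to $0$ as $x\to0$ and is $o(x)$ as $x\to\infty$. Positivity of $K$ therefore forces $\alpha,\beta\ge0$.
\end{proof}

Conversely, suppose that $1/C=F+q$. Take the Gaussian field with Stieltjes covariance $G=1/(F+1)$, and let $W=(1-q(\Delta))\phi$. Then $N=(1-q)G$ and $\Pi=(1-q)^2G$ solve \eqref{eq:SD2} with $A=1-q$. The left side of \eqref{eq:RP2} equals $\ip{\Theta u}{G(\Delta)u}$ with $u=f+(1-q(\Delta))g$, which is non-negative by Proposition \ref{prop:suff}. For $F=x$ and $q=x^2$ we obtain $G=xC$, although $C=1/(x+x^2)$ is not a Stieltjes function. The growth condition in Proposition \ref{prop:UV} is therefore sharp. This proves the second theorem.

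\begin{theorem}\label{thm:singular}
Let $d\ge2$ and let $C\colon(0,\infty)\to[0,\infty)$ be any Borel function. The two-point Schwinger--Dyson equations of $C$ have a reflection positive solution if and only if $1/C$ is almost everywhere a complete Bernstein function plus a polynomial. If such a solution has $G(x)=o(xC(x))$ as $x\to\infty$, then $C$ is almost everywhere equal to a Stieltjes function.
\end{theorem}

\end{document}
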